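\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newenvironment{remark}{\begin{trivlist}\item {\bf Remark.\,}}{\hfill$\square$\end{trivlist}}
\newenvironment{remarks}{\begin{trivlist}\item {\bf Remarks.\,}}{\hfill$\square$\end{trivlist}}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\Gr}{\mathcal G}
\newcommand{\pp}{\mathbf p}
\newcommand{\val}{\operatorname{val}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Trop}{\operatorname{Trop}}

\begin{document}

\title[Moment polytopes in the loop Grassmannian]{Moment polytopes of all torus orbits\\ in the loop Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe, in all types, the moment map images of all irreducible
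torus-invariant subvarieties of the loop Grassmannian. The MV-polytopes
computed by Anderson--Kogan and by Kamnitzer are a special case. We cut the
loop Grassmannian into smooth pieces that are permuted by the affine Weyl
group. All torus orbits in a piece have the same polytope, a Minkowski
combination of polytopes from one finite list, and the dimension of the piece
is linear in the coefficients. We also give an exact criterion for a polytope
to occur. The answer is not invariant under dilation: for every $k$ there is a
polytope $P$ in type A such that $mP$ occurs exactly when $k$ divides $m$.
Finally, smoothness fails badly on the closures of the pieces: $SL_{12}$ has
an MV-cycle that is neither normal nor Cohen--Macaulay.
\end{abstract}

\maketitle

\section{Introduction}

Fix a simply-connected semisimple complex group $G$, and put $\OO=\CC[[t]]$
and $\KK=\CC((t))$. We study the action of a maximal torus $T\subset G$ on the
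loop Grassmannian $\Gr=G(\KK)/G(\OO)$. The fixed points are the cosets
$\underline\lambda=t^\lambda G(\OO)$, for $\lambda$ in the lattice
$\Lambda=\operatorname{Hom}(\CC^*,T)$.

Let $B=TN$ and $TN^-$ be opposite Borel subgroups, and let $W$ be the Weyl
group. Write $S_\alpha=N(\KK)\underline\alpha$ and
$S_{\alpha,\beta}=S_\alpha\cap N^-(\KK)\underline\beta$. The irreducible
components of the closure of $S_{\alpha,\beta}$ are the \emph{MV-cycles} of
Mirkovi\'c and Vilonen \cite{MV,A}. The compact part of $T$ has a moment map
on $\Gr$ \cite{AP}, which sends every irreducible $T$-invariant projective
subvariety onto a convex polytope. We call the polytopes obtained in this way
\emph{moment polytopes}. Those of MV-cycles are the \emph{MV-polytopes}. For
$x\in\Gr$, let $P(x)$ be the moment polytope of $\overline{Tx}$. The level
sets of $x\mapsto P(x)$ are the \emph{torus orbit types}.

In type A, Anderson and Kogan \cite{AK} cut $\Gr$ into smooth pieces whose
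closures are the MV-cycles, and computed the MV-polytopes. Their theorem gives
$P(x)$ when $x$ is general in its piece. They note that their partition is not
Weyl-invariant, whereas the finer one into torus orbit types is, and they ask
which polytopes $P(x)$ occur \cite[\S\S2.3, 6.1]{AK}.

Much more is now known about MV-cycles. Kamnitzer \cite{K} computed the
MV-polytopes in all types and showed that finitely many of them generate the
rest under Minkowski sum. See \cite{BKK} for their Duistermaat--Heckman
measures, \cite{HSW} for twisted groups, and \cite{BDK} for another
characterization. Less is known about arbitrary orbits. The case of $GL_3$ is
treated in \cite{C,E}. The closest result is that of Al~Ahmadieh, Rinc\'on,
Vinzant and Yu \cite{ARVY}, who show that the principal minors of positive
definite matrices tropicalize to the submodular part of the tropical flag
variety. In our language, this determines the moment polytopes of type A up to
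dilation.

We extend both theorems of Anderson and Kogan to all torus orbits, in all
types. Theorem~\ref{thm:pieces} gives a Weyl-invariant partition into smooth
pieces, with formulas for the dimension of each piece and for the polytope of
every one of its points. Theorem~\ref{thm:criterion} says exactly which
polytopes occur. Two further statements would be natural, and we disprove both.
The first is that the moment polytopes are all the integer points of a fan, as
the MV-polytopes are (Theorem~\ref{thm:dilation}). The second is that MV-cycles
are normal and Cohen--Macaulay, as Schubert varieties are
(Theorem~\ref{thm:singular}).

The main idea is to regard a point of $\Gr$ as an arc in a compactification of
$G/T$. Formal loops were used to study equivariant embeddings by Luna and Vust
\cite{LV}, and the sets of arcs that we need are the contact loci of
\cite{ELM}. For Theorem~\ref{thm:criterion} we use the Chamber Ansatz of
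Berenstein and Zelevinsky \cite{BZ}, which Kamnitzer \cite{K} and
Goncharov--Shen \cite{GS} applied to general points of MV-cycles. The proof of
Theorem~\ref{thm:dilation} uses von Staudt's constructions, as in Mn\"ev's
universality theorem \cite{Mn}. We take as given the facts recalled in
Section~\ref{sec:polytopes}, equivariant resolution of singularities, and the
basic theorems on tropical varieties.

Section~\ref{sec:main} states the results. Section~\ref{sec:arcs} constructs
the pieces, and Section~\ref{sec:labels} relates polytopes to flags over
$\KK$. Section~\ref{sec:lattices} constructs two families of lattices in type
A. The main theorems are deduced in Section~\ref{sec:proofs}.

\section{Main results}\label{sec:main}

\subsection{Pseudo-Weyl polytopes}\label{sec:polytopes}

Let $\alpha_i$, $\alpha_i^\vee$ and $\omega_i$ be the simple roots, simple
coroots and fundamental weights. Let $\Gamma$ be the set of all weights
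$w\omega_i$. For $\gamma=w\omega_i$, fix a nonzero vector $v_\gamma$ of weight
$\gamma$ in the irreducible representation with highest weight $\omega_i$.

A polytope $P$ with vertices in $\Lambda$ is \emph{pseudo-Weyl} if, for each
$w\in W$, it has a vertex $\mu_w$ at which all the $w\omega_i$ attain their
maximum. Such a polytope is determined by the numbers
$h_P(\gamma)=\max_{\nu\in P}\langle\nu,\gamma\rangle$, $\gamma\in\Gamma$. It is
also determined by its \emph{highest vertex} $\mu_e$ together with its
\emph{edge lengths} $\ell_P(w,i)\geq0$, defined by
$\mu_w-\mu_{ws_i}=\ell_P(w,i)\,w\alpha_i^\vee$. Pairing this equation with
$ws_i\omega_i$ gives
\begin{equation}\label{eq:edge}
\ell_P(w,i)=h_P(w\omega_i)+h_P(ws_i\omega_i)
 +\sum_{j\neq i}\langle\alpha_j^\vee,\alpha_i\rangle\,h_P(w\omega_j).
\end{equation}
Let $\hgt P$ be the height of $\mu_e-\mu_{w_0}$, where $w_0$ is the longest
element of $W$. All these quantities are additive under Minkowski sum.

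We use the following facts; see \cite[\S5]{AK}, \cite[\S2]{K} and \cite{MV}.
\begin{enumerate}
\item For $x=gG(\OO)$, the polytope $P(x)$ is pseudo-Weyl, and its vertex
$\mu_w$ is characterized by $x\in wN(\KK)w^{-1}\underline{\mu_w}$.
Equivalently,
\begin{equation}\label{eq:val}
h_{P(x)}(\gamma)=-\val(g^{-1}v_\gamma),
\end{equation}
where the valuation of a vector is the least valuation of its coordinates.
\item The moment polytope of an irreducible invariant projective subvariety is
$P(x)$ for a general point $x$ of it.
\item If $S_{\alpha,\beta}$ is nonempty, it has pure dimension
$\hgt(\alpha-\beta)$.
\end{enumerate}

\subsection{The parameter set}

By a \emph{model} we mean a smooth projective $G$-variety $X$ with open orbit
$G/T$, such that the boundary is a simple normal crossing divisor
$E_1\cup\dots\cup E_r$ and the map $G/T\to G/B$ extends to $X$. The model is
\emph{symmetric} if the right action of $W$ on $G/T$ also extends. In that case
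every map $gT\mapsto gwB$ extends.

Symmetric models exist. Take the closure of $G/T$ in $(G/B)^W$ under
$gT\mapsto(gwB)_{w\in W}$, and resolve it and its boundary functorially
\cite{Ko}. This leaves $G/T$ unchanged and is equivariant for $G\times W$.

A \emph{stratum} of $X$ is a connected component of one of the sets
$\bigcap_{j\in J}E_j\setminus\bigcup_{j\notin J}E_j$. A \emph{contact type}
$\pp=(\sigma;n_1,\dots,n_r)$ consists of a stratum $\sigma$ and integers
$n_j\geq0$, with $n_j>0$ exactly when $\sigma\subset E_j$. Contact types take
the place of the Kostant pictures of \cite{AK}.

\subsection{Parametrization of torus orbit types}

Let $x=gG(\OO)$. Since $X$ is projective, the point $g^{-1}T\in X(\KK)$ extends
to an arc $\operatorname{Spec}\OO\to X$. Let $\pp(x)$ record the stratum that
contains the closed point of this arc, and the orders of contact of the arc
with the $E_j$. The connected group $G$ preserves each $E_j$ and each stratum,
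so $\pp(x)$ does not depend on the choice of $g$. Put
\[
M(\pp,\lambda)=\{x\in S_\lambda\mid\pp(x)=\pp\}.
\]
These \emph{pieces} partition $\Gr$.

\begin{theorem}\label{thm:pieces}
Let $X$ be a symmetric model. There are pseudo-Weyl polytopes $P_1,\dots,P_r$
with highest vertex $0$, and integers $d_j\leq\hgt P_j$, with the following
properties.
\begin{enumerate}
\item Each $M(\pp,\lambda)$ is a nonempty, smooth, irreducible, locally closed
subvariety of $\Gr$, of dimension $\sum_jn_jd_j$.
\item Every point $x\in M(\pp,\lambda)$ has
\[
P(x)=\lambda+n_1P_1+\dots+n_rP_r .
\]
These Minkowski sums are exactly the moment polytopes.
\item The affine Weyl group $\Lambda\rtimes W$ permutes the pieces, and each
torus orbit type is a finite union of pieces.
\item The MV-cycles are the closures of those pieces for which $d_j=\hgt P_j$
whenever $n_j>0$.
\end{enumerate}
\end{theorem}

\begin{remarks}

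\noindent(1) The numbers $d_j$ and $h_{P_j}(\gamma)$ are orders of zeros and
poles along $E_j$; see Section~\ref{sec:arcs}. It follows from the theorem that
the torus orbit type with polytope $P$ has dimension $\max\sum n_jd_j$, the
maximum being over the contact types with $P=\mu_e+\sum n_jP_j$.

\smallskip\noindent(2) Part (1) holds for every model. For instance, a reduced
word for $w_0$ gives the Bott--Samelson model, which consists of the galleries
of flags of that type. By a computation in $SL_2$, the orders of contact are
then the edge lengths of $P(x)$ along the word. So we recover the partitions of
\cite{AK} and \cite{K}, and their pieces are smooth in all types.

\smallskip\noindent(3) The list $P_1,\dots,P_r$ comes from a resolution of
singularities, and we give no closed formula for it. In type A such a formula
would have to decide which matroids are realizable over $\CC$ \cite{GGMS}.
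\end{remarks}

\subsection{Edges of moment polytopes}

We now describe the moment polytopes without choosing a model. Let
$y_i(c)=\exp(cf_i)$, where $f_i$ is the Chevalley generator of weight
$-\alpha_i$. A \emph{labelling} is a family of nonzero elements
$c(w,i)\in\KK$ for which there exist $u_w\in N^-(\KK)$ with
\[
u_e=1,\qquad u_{ws_i}=u_w\,y_i(c(w,i))\quad\text{for all $w$ and $i$}.
\]
Thus the labels sit on the oriented edges of the permutohedron, and there is
one condition for each two-dimensional face. For $SL_n$, orient the edges by
increasing length. Then opposite sides of a square have equal labels, and if
one side of a hexagon reads $(a,b,c)$, the other reads
\begin{equation}\label{eq:hexagon}
\Big(\frac{bc}{a+c},\ a+c,\ \frac{ab}{a+c}\Big).
\end{equation}

For $y=gN^-\in G/N^-$ and $\gamma=w\omega_i$, let $\Delta_\gamma(y)$ be the
coefficient of $v_{\omega_i}$ in $g^{-1}v_\gamma$. In type A these are the
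Pl\"ucker coordinates of a flag. Let $\mathcal F\subset G/N^-$ be the open set
on which none of them vanishes. The \emph{tropical flag variety}
$\Trop\mathcal F\subset\mathbb R^\Gamma$ is the closure of the set of vectors
$(-\val\Delta_\gamma(y))_\gamma$, where $y$ runs over the points of
$\mathcal F$ over the field of Puiseux series.

\begin{theorem}\label{thm:criterion}
For a pseudo-Weyl polytope $P$, the following are equivalent.
\begin{itemize}
\item[(a)] $P$ is a moment polytope.
\item[(b)] Some $y\in\mathcal F(\KK)$ has $\val\Delta_\gamma(y)=-h_P(\gamma)$
for all $\gamma\in\Gamma$.
\item[(c)] Some labelling has $\val c(w,i)=\ell_P(w,i)$ for all $w$ and $i$.
\end{itemize}
Some positive integer multiple of $P$ is a moment polytope if and only if
$h_P\in\Trop\mathcal F$. In that case $dP$ is one, for a positive integer $d$
that depends only on $G$. The rays spanned by the vectors $h_P$ of moment
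polytopes are dense in a rational polyhedral fan of pure dimension $\dim B$.
\end{theorem}

By \cite{K}, the MV-polytopes are obtained from labels with positive leading
coefficients, for which nothing cancels in (\ref{eq:hexagon}). For $SL_3$, each
order of cancellation in $a+c$ contributes a segment parallel to the nonsimple
coroot. So the moment polytopes of $SL_3$ are the translates of
$a\triangle+b\triangledown+cI$, with $a,b,c$ nonnegative integers, where
$\triangle$ and $\triangledown$ are the two smallest MV-triangles and $I$ is any
one of the three coroot segments.

The factor $d$ cannot be removed, or even bounded independently of the rank.

\begin{theorem}\label{thm:dilation}
For every $k\geq2$ there are an $n$ and a pseudo-Weyl polytope $P$ for $SL_n$
such that, for $m\geq1$, the polytope $mP$ is a moment polytope if and only if
$k$ divides $m$.
\end{theorem}

\subsection{Closures of the pieces}

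\begin{theorem}\label{thm:singular}
For $n\geq12$, the group $SL_n$ has an MV-cycle that is neither normal nor
Cohen--Macaulay. For every $b\geq1$, the group $SL_{8b}$ has an MV-cycle with
$b$ analytic branches at some point.
\end{theorem}

\section{Arcs in compactifications of $G/T$}\label{sec:arcs}

In this section $X$ is any model. Left multiplication by $T(\KK)$ does not
change the arc $g^{-1}T$. Hence $M(\pp,\lambda)=t^\lambda M(\pp,0)$, and it is
enough to study the pieces with $\lambda=0$.

\subsection{A torus bundle over the model}

Put $\hat X=X\times_{G/B}G/N$. This is a principal $T$-bundle over $X$, and a
smooth quasi-projective $G$-variety. The map $k\mapsto(kT,kN)$ identifies $G$
with the part of $\hat X$ over $G/T$. Let $\hat E_j$ and $\hat\sigma$ be the
preimages of $E_j$ and $\sigma$, put $\hat E=\bigcup\hat E_j$, and let $z_j$ be
a local equation of $\hat E_j$.

The element $g^{-1}\in G(\KK)$ extends to an arc in $\hat X$ exactly when
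$g^{-1}N\in(G/N)(\OO)$, that is, when $gG(\OO)\in S_0$.

\begin{lemma}\label{lem:linear}
Let $v\neq0$ be a vector in a representation $V$ of $G$. Suppose that the map
$G\to\PP(V)$, $k\mapsto[kv]$, extends to $\hat X$. Then there are integers
$a_j(v)$ such that
\[
\val(g^{-1}v)=\sum_jn_j\,a_j(v)
\]
for all $\pp$ and all $gG(\OO)\in M(\pp,0)$.
\end{lemma}

\begin{proof}
The function $k\mapsto kv$ is a rational section of the pullback to $\hat X$ of
the tautological line bundle. It has neither zeros nor poles on $G$, so its
divisor has the form $\sum a_j(v)\hat E_j$. Locally on $\hat X$, therefore,
$kv$ is the product of $\prod z_j^{a_j(v)}$ and a regular $V$-valued function
without zeros. Evaluate this on the arc $g^{-1}$.
\end{proof}

The vector fields of the $G$-action are tangent to $\hat E$. They define a map
\begin{equation}\label{eq:action}
\mathfrak g\otimes\OO_{\hat X}\longrightarrow T_{\hat X}(-\log\hat E)
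\end{equation}
between vector bundles of the same rank, which is an isomorphism over $G$.
Define $d_j$ to be the order of vanishing of its determinant along $\hat E_j$.

\subsection{Smoothness and dimension of the pieces}

\begin{prop}\label{prop:smooth}
The piece $M=M(\pp,0)$ is nonempty, locally closed, smooth and irreducible, of
dimension $\sum n_jd_j$.
\end{prop}

\begin{proof}
Let $C$ be the scheme of arcs $\xi$ in $\hat X$ that start in $\hat\sigma$ and
for which each $\xi^*z_j$ is $t^{n_j}$ times a unit. It is locally closed in
the arc scheme of $\hat X$. Let $J=\{j\mid n_j>0\}$. On a small affine
neighborhood $U$ of a point of $\hat\sigma$, complete the $z_j$, $j\in J$, to a
system of \'etale coordinates. An arc in $U$ is determined by its starting
point and by the higher coefficients of its coordinates, which are arbitrary.
So the part $C_U$ of $C$ that starts in $U$ is
\[
C_U\cong(\hat\sigma\cap U)\times(\CC^*)^J\times\mathbb A^\infty .
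\]
Thus $C$ is nonempty, reduced and irreducible, and each $C_U$ is formally
smooth. A first-order deformation in $C$ changes $\xi^*z_j$ by an arbitrary
multiple of itself for $j\in J$, and changes the other coordinates arbitrarily.
Hence
\begin{equation}\label{eq:tangent}
T_\xi C=\xi^*T_{\hat X}(-\log\hat E).
\end{equation}

After $t$ is inverted, the arcs of $C$ lie in $G$. This gives a morphism
$q\colon C\to\Gr$, $q(\xi)=\xi^{-1}G(\OO)$, whose image is $M$. So $M$ is
nonempty and irreducible. The matrix entries of a faithful representation of
$G$ have poles of finite order along $\hat E$, so their valuations on $C$ are
bounded below. Therefore $M$ lies in a projective subvariety of $\Gr$.

Cover this subvariety by open sets $\mathcal U$ over which $G(\KK)\to\Gr$ has a
section $s$. Since $\hat X$ is smooth and quasi-projective, it has an
equivariant locally closed embedding in some $\PP(V)$. Let $v$ span the image
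of $1\in G$, and put $a=\sum n_ja_j(v)$. By Lemma~\ref{lem:linear}, the set
$M\cap\mathcal U$ lies in the locally closed subvariety
\[
\mathcal U_a=\{x\in\mathcal U\mid\val(s(x)^{-1}v)=a\}.
\]
The formula $x\mapsto[t^{-a}s(x)^{-1}v]$ defines a morphism from
$\mathcal U_a$ to the arc scheme of $\PP(V)$, and the preimage of $C$ under it
is $M\cap\mathcal U$. So $M$ is locally closed. Give it the reduced structure.
Then $x\mapsto s(x)^{-1}$ is a morphism $M\cap\mathcal U\to C$, and it is a
section of $q$.

It follows that $M$ is locally a retract of an open subscheme of some $C_U$. A
retract of a formally smooth scheme is formally smooth, so $M$ is smooth.

Finally, $(k,x)\mapsto k\,s(x)^{-1}$ is an isomorphism
$G(\OO)\times(M\cap\mathcal U)\to q^{-1}(\mathcal U)$, with inverse
$\xi\mapsto(\xi\,s(q(\xi)),q(\xi))$. Therefore $T_{q(\xi)}M$ is the cokernel of
$\mathfrak g(\OO)\to T_\xi C$. By (\ref{eq:tangent}), this map is the pullback
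of (\ref{eq:action}) along $\xi$. The dimension of its cokernel is the
valuation of its determinant, which is $\sum n_jd_j$.
\end{proof}

\section{Labellings and flags}\label{sec:labels}

\subsection{The labelling of a flag}

The next lemma is a form of the Chamber Ansatz \cite{BZ}. We write $\bar w$ for
a lift of $w$ to $G$.

\begin{lemma}\label{lem:ansatz}
{\rm(1)} For each $w$, a point $y\in\mathcal F(\KK)$ has a unique
representative $g_w\in\bar wB(\KK)$. The elements $u_w=g_e^{-1}g_w$ define a
labelling. Up to a nonzero complex factor that does not depend on $y$,
\begin{equation}\label{eq:ansatz}
c(w,i)=\Delta_{w\omega_i}(y)^{-1}\Delta_{ws_i\omega_i}(y)^{-1}
\prod_{j\neq i}\Delta_{w\omega_j}(y)^{-\langle\alpha_j^\vee,\alpha_i\rangle}.
\end{equation}

{\rm(2)} Given a labelling and nonzero values for the $\Delta_{\omega_i}$,
there is a unique $y\in\mathcal F(\KK)$ with this labelling and these values.

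{\rm(3)} The functions $\Delta_\gamma$ embed $\mathcal F$ as a closed
subvariety of $(\CC^*)^\Gamma$.
\end{lemma}

\begin{proof}
(1) Let $y=gN^-$. The nonvanishing of the $\Delta_{w\omega_i}(y)$ for all $i$
says that $g^{-1}\bar w\in N^-B$. This gives the existence and uniqueness of
$g_w$. The element $g_w^{-1}g_{ws_i}$ lies in $N^-\cap B\bar s_iB$, so it is
$y_i(c)$ for some $c\neq0$.

Write $g_w=\bar wb$, and ignore nonzero complex factors. Then
$\Delta_{w\omega_j}(y)=\omega_j(b)^{-1}$, and
\[
\Delta_{ws_i\omega_i}(y)^{-1}v_{ws_i\omega_i}=g_{ws_i}v_{\omega_i}
=\bar wb\,(v_{\omega_i}+cf_iv_{\omega_i}).
\]
Comparing the components of weight $ws_i\omega_i$ gives
$\Delta_{ws_i\omega_i}(y)^{-1}=c\cdot(s_i\omega_i)(b)$. Since
$s_i\omega_i=-\omega_i-\sum_{j\neq i}\langle\alpha_j^\vee,\alpha_i\rangle\omega_j$,
this is (\ref{eq:ansatz}).

(2) The element $u_{w_0}$ is a product of factors $y_i(c)$, $c\neq0$, along a
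reduced word. So $u_{w_0}\in n\bar w_0B(\KK)$ for a unique $n\in N(\KK)$. The
conditions $g_e\in B$ and $g_eu_{w_0}\in\bar w_0B$ force $g_e=an^{-1}$ with
$a\in T(\KK)$, and the values of the $\Delta_{\omega_i}$ determine $a$. This
proves uniqueness.

For existence, define $g_e$ in this way and put $g_w=g_eu_w$. As $w$ runs over
the initial subwords of a reduced word for $w_0$, the flags $g_wB$ form a
gallery of that type from $B$ to $w_0B$. There is only one such gallery, so
$g_wB=wB$. Every $w$ occurs for some reduced word. Hence $y=g_eN^-$ lies in
$\mathcal F(\KK)$ and has the given labelling.

(3) The arguments above also apply over $\CC$. The element $n$ is a regular
function of the nonzero labels along one reduced word. Together with
(\ref{eq:ansatz}), this gives a morphism $\rho\colon(\CC^*)^\Gamma\to G/N^-$
with $\rho(\Delta(y))=y$ on $\mathcal F$. So $\Delta$ identifies $\mathcal F$
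with the closed set $\{z\mid\Delta(\rho(z))=z\}$.
\end{proof}

\subsection{Moment map images of torus orbits}

\begin{prop}\label{prop:criterion}
Conditions {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem~\ref{thm:criterion} are
equivalent.
\end{prop}

\begin{proof}
Assume (a), so that $P=P(x)$ for some $x=gG(\OO)$. By (\ref{eq:val}), the
leading term of $g^{-1}v_\gamma$ is $t^{-h_P(\gamma)}v'_\gamma$ for a nonzero
complex vector $v'_\gamma$. The fundamental representations are irreducible. So
for general $k\in G(\CC)$, each of the finitely many vectors $k^{-1}v'_\gamma$
has a nonzero highest weight component. Then $y=gkN^-$ satisfies (b).

That (b) implies (c) follows by comparing (\ref{eq:ansatz}) with
(\ref{eq:edge}).

Assume (c). By Lemma~\ref{lem:ansatz}, choose $y$ with the given labelling and
with $\val\Delta_{\omega_i}(y)=-h_P(\omega_i)$. Edge lengths are nonnegative,
so all the labels lie in $\OO$. Hence the point $x=g_wG(\OO)$ does not depend
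on $w$. We may therefore compute $h_{P(x)}(w\omega_i)$ with the representative
$g_w$, which satisfies
$g_w^{-1}v_{w\omega_i}=\Delta_{w\omega_i}(y)\,v_{\omega_i}$. This gives
$h_{P(x)}(\gamma)=-\val\Delta_\gamma(y)$ for every $\gamma$. By
(\ref{eq:edge}) and (\ref{eq:ansatz}), the polytopes $P(x)$ and $P$ have the
same edge lengths. They also have the same highest vertex, so they are equal.
\end{proof}

\section{Two families of lattices}\label{sec:lattices}

In this section we work with $GL_n$. Each component of its loop Grassmannian
is a shift of that of $SL_n$, and shifts translate polytopes. We identify
$gGL_n(\OO)$ with the lattice $Y=g\OO^n\subset\KK^n$.

Let $I\subseteq\{1,\dots,n\}$. By (\ref{eq:val}), the maximum of
$\sum_{i\in I}\nu_i$ on $P(Y)$ is the relative codimension of $Y\cap\KK^I$ in
$\OO^I$. Passing to complements, the minimum is the relative codimension
$\kappa_I(Y)$ in $\OO^I$ of the projection of $Y$ to $\KK^I$. In particular,
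$t^e\OO^n\subseteq Y\subseteq\OO^n$ if and only if $P(Y)\subseteq[0,e]^n$.

\subsection{Lattices from plane configurations}

Fix $k\geq2$ and $l\geq1$. We build a configuration in $\PP^2(\OO)$ in which one
$3\times3$ determinant is forced to be a unit times a $k$th power.

Choose algebraically independent numbers $z,\zeta\in\CC$, and put $x=-z+t^l$.
Form the following list of elements of $\OO$:
\begin{itemize}
\item the integers $0,1,\dots,2^k$, and the elements $x$ and $y_0=\zeta$;
\item the elements $z^j$, \ $b_j=\zeta\binom kjz^j$ \ and \ $xy_{j-1}$, for
$1\leq j\leq k$;
\item the elements $\binom kjz^j$ \ and \ $y_j=xy_{j-1}+b_j$, for $1\leq j<k$.
\end{itemize}
Modulo $t$ we have $y_j\equiv\zeta\binom{k-1}jz^j$ and
$xy_{j-1}\equiv-\zeta\binom{k-1}{j-1}z^j$. So the members of the list are
pairwise distinct modulo $t$. They are produced from $0,1,z,\zeta,x$ by a
sequence of additions of nonzero members and multiplications of members other
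than $0$ and $1$. We perform one final addition, whose result we do not put on
the list:
\begin{equation}\label{eq:power}
xy_{k-1}+b_k=\zeta(x+z)^k .
\end{equation}

On the line at infinity, mark the point of slope $\infty$ and the points whose
slopes are on the list. For each operation, mark a quadrangle in the affine
plane:
\[
\begin{array}{lll}
\text{operation}&\text{vertices}&\text{slopes of the six sides}\\[2pt]
a+b&(0,0),\ (0,-b),\ (1,0),\ (1,a)&\infty,\ \infty,\ 0,\ a,\ b,\ a+b\\
ab&(0,a),\ (0,ab),\ (-1,0),\ (-a,0)&\infty,\ 0,\ 1,\ a,\ b,\ ab.
\end{array}
\]
Translate each quadrangle by its own general vector in $\CC^2$. Let $n$ be the
number of marked points, and let $H$ be the $3\times n$ matrix whose columns are
their primitive homogeneous coordinates.

The marked points are distinct modulo $t$. Because the translations are general,
three of them are collinear modulo $t$ in only two cases: all three are at
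infinity, or two are vertices of one quadrangle and the third gives the slope
of their side. All these triples are collinear over $\OO$, with one exception.
The last side of the final quadrangle has slope $\zeta t^{kl}$ instead of $0$.
So every maximal minor of $H$ is zero or a unit, except for one, which has
valuation $kl$.

Let $Y_l$ be the sum of the row span of $H$ and $t^{2kl}\OO^n$.

\begin{prop}\label{prop:dilation}
There is a pseudo-Weyl polytope $P$, independent of $l$, with $P(Y_l)=klP$. If
$m\geq1$ and $mP=P(Y)$ for some lattice $Y$, then $k$ divides $m$.
\end{prop}

\begin{proof}
We have $\kappa_I(Y_l)=0$ for $|I|\leq2$. For $|I|\geq3$,
\[
\kappa_I(Y_l)=2kl(|I|-3)+\min(2kl,\delta_I),
\]
where $\delta_I\in\{0,kl,\infty\}$ is the least valuation of a maximal minor in
the columns $I$. So each $\kappa_I(Y_l)$ is $kl$ times an integer independent of
$l$. This defines $P$, and $P\subseteq[0,2]^n$.

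Suppose that $P(Y)=mP$, and put $R=\OO/t^{2m}$. Then
$t^{2m}\OO^n\subseteq Y\subseteq\OO^n$, and $Y/t^{2m}\OO^n$ has dimension $6m$.
This module maps onto $R^I$ for any triple $I$ with $\kappa_I=0$, so it is free
of rank $3$ over $R$. A basis gives $n$ points of $\PP^2(R)$. The numbers
$\kappa_I(Y)$ show that these points are distinct modulo $t$, that the same
minors as before are zero or units, and that the exceptional minor has
valuation $m$.

Choose coordinates in which the points that were at infinity are still at
infinity, and those named $\infty,0,1$ have these slopes. Denote the slopes of
the points named $z,\zeta,x$ by the same letters. Then $\zeta$ is a unit of
$R$. The first five sides of a quadrangle form two triangles with a common
side, both nondegenerate modulo $t$. Their slopes therefore determine the
quadrangle up to translation and dilation, and so determine the sixth slope.
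Thus all the additions and multiplications remain valid in $R$. By
(\ref{eq:power}), the exceptional minor is a unit times $(x+z)^k$. Its
valuation is $m<2m$, so $m=k\val(x+z)$.
\end{proof}

\subsection{Lattices from matrices with a double eigenvalue}

Fix $d\geq2$. Consider the map
\begin{equation}\label{eq:normalization}
(a,q,c)\longmapsto(\chi,\psi)=\big((z-a)^2q(z),\ c\,(z-a)q(z)\big),
\end{equation}
where $a,c\in\CC$ and $q$ is a monic polynomial of degree $d-2$. It is finite,
because $a$ is a root of $\chi$, the coefficients of $q$ are polynomials in $a$
and the coefficients of $\chi$, and $c$ is a coefficient of $\psi$. It is
injective where $c\neq0$. So its image $D$ is an irreducible variety of
dimension $d$, and (\ref{eq:normalization}) is the normalization of $D$.

\begin{prop}\label{prop:chart}
Some MV-cycle for $GL_{4d}$ has an open subset that maps smoothly onto
$\{(\chi,\psi)\in D\mid\chi(1)\neq0\}$.
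\end{prop}

\begin{proof}
Put $n=4d$, and divide the coordinates of $\CC^n$ into four consecutive blocks
of size $d$. Let $\mathcal C$ be the variety of triples $(L,A,\psi)$ such that
\begin{itemize}
\item $L=\operatorname{diag}(1,L_2,L_3,L_4)$ with $L_j\in GL_d$;
\item $A$ is a $d\times d$ matrix that has a cyclic vector, and $A-1$ is
invertible;
\item $(\chi_A,\psi)\in D$, where $\chi_A$ is the characteristic polynomial of
$A$.
\end{itemize}
On matrices with a cyclic vector, the map $A\mapsto\chi_A$ is smooth, with
irreducible fibers of dimension $d^2-d$. So $\mathcal C$ is irreducible of
dimension $4d^2$, and it maps smoothly onto the stated subset of $D$. We will
embed $\mathcal C$ as an open subset of an MV-cycle.

Over the commutative ring $\CC[A]$, put
\begin{gather*}
r_1=(1,0),\quad r_2=(0,1),\quad r_3=(1,1),\quad r_4=(A,1),\\
(c_1,c_2,c_3,c_4)=(A-A^2,\ A-1,\ -A,\ 1).
\end{gather*}
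One checks that $\sum_jc_j\,r_j\otimes r_j=0$. The block matrix with rows $r_j$
has image
\[
U=\{(v,\ w,\ v+w,\ Av+w)\mid v,w\in\CC^d\}.
\]
Let $\Xi$ be the $4\times4$ block matrix with
$\Xi_{ij}=\det(r_i,r_j)\,c_j\,\psi(A)$. Its image lies in $U$, and the identity
just stated gives $\Xi U=0$. Its diagonal blocks vanish, so
$\Xi=\Xi_++\Xi_-$, with $\Xi_+$ and $\Xi_-$ strictly upper and lower block
triangular. Since $\chi_A$ divides $\psi^2$, the product of any two blocks of
$\Xi$ is zero. Hence
\[
1+t^{-1}\Xi=(1+t^{-1}\Xi_-)(1+t^{-1}\Xi_+).
\]
The left side and its inverse $1-t^{-1}\Xi$ preserve the lattice
$Y_U=U+t\OO^n$. So we may define
\begin{equation}\label{eq:two}
Y(L,A,\psi)=L(1+t^{-1}\Xi_+)Y_U=L(1-t^{-1}\Xi_-)Y_U .
\end{equation}

The subspace $LU$ is complementary to the sum of the first two blocks, and also
to the sum of the last two. So $LY_U\in S_{\alpha,\beta}$, where
$\alpha=(1^{2d},0^{2d})$ and $\beta=(0^{2d},1^{2d})$. Conjugation by $L$
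preserves strict block triangularity. Therefore (\ref{eq:two}) shows that
$Y(L,A,\psi)$ is in both the $N(\KK)$-orbit and the $N^-(\KK)$-orbit of $LY_U$.
We have obtained a morphism $\mathcal C\to S_{\alpha,\beta}$.

To see that it is a locally closed embedding, let $Q$ be the sum of
$t^{-1}\CC[t^{-1}]^n$ and the last two blocks of $\CC^n$. The lattices
complementary to $Q$ form an open set. Such a lattice contains, for each vector
$e$ in the first two blocks, a unique element
\[
e+F_0e+t^{-1}F_1e+\cdots
\]
of $e+Q$. The matrices $F_0$ and $F_1$ are regular functions on this open set.
Now $Y_U$ is complementary to $Q$, and $L(1+t^{-1}\Xi_+)$ preserves $Q$, so
$Y(L,A,\psi)$ lies in the open set. For this lattice,
\[
F_0=\begin{pmatrix}L_3&L_3L_2^{-1}\\ L_4A&L_4L_2^{-1}\end{pmatrix},
\]
and the $(3,2)$ block of $F_1$ is $L_3(1-A)\psi(A)L_2^{-1}$. From these we
recover $L$, $A$ and $\psi(A)$ by regular formulas. Since
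$1,A,\dots,A^{d-1}$ are linearly independent, we also recover $\psi$. So the map
$(L,A,\psi)\mapsto(F_0,F_1)$ is a locally closed embedding, and hence so is
$\mathcal C\to S_{\alpha,\beta}$.

Finally, $\hgt(\alpha-\beta)=4d^2=\dim\mathcal C$. The closure of $\mathcal C$
is therefore an MV-cycle, and $\mathcal C$ is open in it.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:pieces}]
Part (1) is Proposition~\ref{prop:smooth}.

For $\gamma=w\omega_i$, the map $k\mapsto[kv_\gamma]$ factors through
$kT\mapsto kwB$. Since $X$ is symmetric, it extends to $\hat X$. By
Lemma~\ref{lem:linear} and (\ref{eq:val}), every $x\in M(\pp,0)$ satisfies
\[
h_{P(x)}(\gamma)=-\sum_jn_j\,a_j(v_\gamma).
\]
Let $P_j$ be the polytope of the points of $S_0$ that have $n_j=1$ and all
other orders of contact zero. Such points exist by (1). The formula then says
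that $P(x)=\sum n_jP_j$. Shifting by $\lambda$ and using the second fact of
Section~\ref{sec:polytopes} proves (2).

We have seen that $\Lambda$ permutes the pieces. The arc of $\bar wx$ is the
right translate by $w^{-1}$ of the arc of $x$, so $\pp(\bar wx)$ depends only on
$w$ and $\pp(x)$. By (2), the polytope $P(\bar wx)=wP(x)$ is constant as $x$
runs over a piece. Hence $w$ maps each piece into a piece. The same holds for
$w^{-1}$, so $W$ permutes the pieces. The only point with polytope $\{0\}$ is
$\underline0$, whose arc misses the boundary. So every $\hgt P_j$ is positive,
and only finitely many pieces have a given highest and lowest vertex. This
proves (3), and shows that each $S_{\alpha,\beta}$ is a finite union of pieces.

The piece $M(\pp,\lambda)$ lies in a set $S_{\lambda,\beta}$ of pure dimension
$\sum n_j\hgt P_j$. Comparing with (1) gives $d_j\leq\hgt P_j$. The components of
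$\overline{S_{\lambda,\beta}}$ are the closures of the pieces of full
dimension, which proves (4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The equivalence of (a), (b) and (c) is Proposition~\ref{prop:criterion}. By
Lemma~\ref{lem:ansatz}(3), $\mathcal F$ is an irreducible closed subvariety of a
torus, of dimension $\dim B$. By the fundamental and structure theorems of
tropical geometry \cite[Chapter 3]{MS}, $\Trop\mathcal F$ is the support of a
rational fan of pure dimension $\dim B$, and each of its rational points comes
from a point of $\mathcal F$ over some field $\CC((t^{1/m}))$. Substituting
$t^m$ for $t$ in (b), we see that $h_P\in\Trop\mathcal F$ exactly when some
$mP$ is a moment polytope.

Suppose this is so, and translate $P$ so that $\mu_e=0$. By
Theorem~\ref{thm:pieces}, $h_P$ is a nonnegative rational combination of
vectors $h_{P_j}$, $j\in J$, where the divisors $E_j$, $j\in J$, have a common
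point. By Carath\'eodory's theorem we may take these vectors to be linearly
independent. The denominators of the coefficients then divide the index of the
lattice that they span in its saturation in $\mathbb Z^\Gamma$. Let $d$ be a
common multiple of these finitely many indices. Then $dP=\sum_{j\in J}n_jP_j$
with integers $n_j\geq0$. Since the boundary has normal crossings, these
integers belong to a contact type. So $dP$ is a moment polytope.

Finally, let $\Sigma$ be the part of $\Trop\mathcal F$ on which all the linear
forms (\ref{eq:edge}) are nonnegative. It is the support of a rational fan, and
it contains $h_P$ for every moment polytope $P$. Each rational point of
$\Sigma$ has a multiple that comes from some $y\in\mathcal F(\KK)$ with labels
in $\OO$. By the proof of Proposition~\ref{prop:criterion}, this multiple is
$h_{P(x)}$ for some $x$. So the rays in question are dense in $\Sigma$.

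For a rational coweight $\lambda$, replacing $gN^-$ by $gt^\lambda N^-$
translates $\Trop\mathcal F$ into itself and adds
$\langle\lambda,\alpha_i\rangle$ to the form (\ref{eq:edge}). Taking $\lambda$
small and strictly dominant, we see that every point of $\Sigma$ is a limit of
points of $\Trop\mathcal F$ at which all the inequalities are strict. Hence
$\Sigma$ has pure dimension $\dim B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dilation}]
Take the polytope of Proposition~\ref{prop:dilation}, translated so that one of
its vertices is $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
Smooth morphisms preserve and reflect normality, the Cohen--Macaulay property
and the number of branches. By Proposition~\ref{prop:chart}, it is enough to
examine $D$ at points with $\chi(1)\neq0$.

Let $d=3$, so that $q=z-a'$. The map (\ref{eq:normalization}) is then
injective, since a cubic has at most one repeated root. Its differential is
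injective when $c\neq0$ or $a\neq a'$. Along the curve $c=0$, $a=a'$, the
differential kills the vector $(\dot a,\dot a',\dot c)=(1,-2,0)$. So the
threefold $D$ is smooth outside the image of this curve, and is not normal at
any point of that image. A Cohen--Macaulay variety that is smooth in
codimension one is normal, so $D$ is not Cohen--Macaulay there either. This
gives the required cycle for $SL_{12}$. Under the standard inclusion
$SL_{12}\subset SL_n$ it remains an MV-cycle, since neither its dimension nor
$\hgt(\alpha-\beta)$ changes.

Now let $d=2b$, and let $\chi$ have $b$ distinct double roots, none equal to
$1$. The point $(\chi,0)$ has exactly $b$ preimages under the normalization
(\ref{eq:normalization}), so $D$ has $b$ branches there.
\end{proof}

\end{document}
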